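\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\affg}{\widehat{\mathfrak{g}}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\Slo}{\mathscr{S}}
\newcommand{\vac}{|0\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title[Two families of associated varieties]{On two families of associated varieties and their Slodowy slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

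\begin{document}

\begin{abstract}
We give elementary proofs of the theorems of Arakawa and Moreau that determine the associated varieties of $V_{2-r}(\mf{so}_{2r})$, $r$ even, and of $V_{-2}(\mf{so}_{2r+1})$. No $W$-algebra is used. We also prove their irreducibility statement for nilpotent Slodowy slices in all classical types, without the Kraft--Procesi theory of normality.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{associated variety} $X_V$ of a vertex algebra $V$ is the maximal spectrum of Zhu's Poisson algebra $V/C_2(V)$ (\cite{Ar12}). For the simple affine vertex algebra $V_k(\g)$ it is a subvariety of $\g$, and it has finitely many symplectic leaves exactly when it lies in the nilpotent cone $\Nil$. Arakawa and Moreau \cite[Theorems 6.1 and 7.1]{AM} proved that
\begin{align}
X_{V_{2-r}(\mf{so}_{2r})}&=\overline{\OO_{(2^{r-2},1^4)}} &&(r\geq 4\text{ even}),\label{eq:D}\\
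X_{V_{-2}(\mf{so}_{2r+1})}&=\overline{\OO_{(3,1^{2r-2})}} &&(r\geq 3),\label{eq:B}
\end{align}
where $\OO_\lambda$ is the nilpotent orbit of Jordan type $\lambda$. They also verified that these varieties, and the other nilpotent ones known at the time, have irreducible intersections with Slodowy slices \cite[Section 5]{AM}.

Their proofs of \eqref{eq:D} and \eqref{eq:B} pass through the Drinfeld--Sokolov reduction. Both use its exactness, its effect on associated varieties (\cite{Ar15}) and Jantzen's criterion. The upper bound in \eqref{eq:D} is quoted from \cite{AMs}. The upper bound in \eqref{eq:B} needs a Chevalley projection computed by induction on the rank, the theory of sheets, a simplicity theorem for the reduction and the Virasoro minimal models. Both levels are collapsing (\cite{AKMPP1,AKMPP2}), so one can shorten the argument by reducing at a minimal nilpotent element. That route still rests on \cite{Ar15}, and also on the irreducibility theorem of \cite{Ar05} and the operator products of minimal $W$-algebras. The inclusions in $\Nil$ are now part of the classification in \cite{ADS}, which uses singular vectors, reductions and Wakimoto modules.

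Our main purpose is to prove \eqref{eq:D} and \eqref{eq:B} directly from the definition of $V_k(\g)$ (Theorems \ref{Th:D} and \ref{Th:B}). The hard point is to exclude semisimple elements in type $B$. For this we use a quadratic polynomial $Q$ such that $Q^{c}\vac$ is a highest weight vector for $c=r-\frac52$. Simplicity forces this vector to generate a finite-dimensional $\mf{sl}_2$-module. As $c$ is half an odd integer, a certain binary quadratic form must then be a square at every point of the associated variety. This is the missing equation.

Fractional powers in singular vectors go back to Malikov, Feigin and Fuchs \cite{MFF}, and we handle them by Mathieu's twisted localization \cite{Mat}. The quadratic and Pfaffian singular vectors are known (\cite{Per,AMj,AMs,AKMPP2}; see \cite{Ad} for determinants), and we verify them in Section \ref{sec:so}. In type $D$, a quadratic identity is also combined with a rank bound in \cite{ADS}. Our lower bounds use the same subspace of the vacuum module as \cite{AM}, but without passing to a reduction.

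Our second purpose is to simplify the irreducibility statement (Theorem \ref{Th:irr}). In the classical types, \cite{AM} relies on the normality criterion and the classification of minimal degenerations in \cite{KP}, followed by three tables of cases. We replace all of this by one induction in linear algebra. One part of \cite[Section 5]{AM} is \emph{not} simplified here: the finitely many orbits attached to admissible levels in the exceptional types, which are settled there by consulting published tables (Remark \ref{Rem:exc}).

\section{Associated varieties of affine vertex algebras}

\subsection{Notation}
Let $\g=\mf{n}_-\oplus\mf{h}\oplus\mf{n}_+$ be a complex simple Lie algebra with adjoint group $G$ and highest root $\theta$. Let $f_\theta$ be a root vector for $-\theta$, and normalize the invariant form by $(\theta|\theta)=2$. The affine algebra $\affg=\g[t,t^{-1}]\oplus\C K\oplus\C D$ has relations
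\[
[a(i),b(j)]=[a,b](i+j)+i\delta_{i+j,0}(a|b)K,\qquad [D,a(i)]=i\,a(i),
\]
where $a(i)=a\otimes t^i$. Let $V^k(\g)=U(t^{-1}\g[t^{-1}])\vac$ be the vacuum module of level $k$. The \emph{degree} is the eigenvalue of $-D$. Let $J$ be the largest proper $\affg$-submodule, so that $V_k(\g)=V^k(\g)/J$.

The quotient map by $t^{-2}\g[t^{-1}]V^k(\g)$ is a homomorphism of $\g$-modules
\[
\sigma\colon V^k(\g)\to S(\g)=\C[\g],\qquad \sigma(\vac)=1,\quad \sigma(a(-1)v)=a\,\sigma(v).
\]
By definition, $X_{V_k(\g)}$ is the zero locus of the ideal $\sigma(J)$. Both $J$ and $X_{V_k(\g)}$ are stable under all automorphisms of $\g$.

A \emph{singular vector} is a nonzero vector of $V^k(\g)$, of some $\mf h$-weight $\mu$ and degree $d>0$, that is killed by $\mf{n}_+$ and $f_\theta(1)$. It lies in $J$, and the Casimir operator of $\affg$ (\cite[Corollary 2.6]{Kac}) gives
\begin{equation}\label{eq:cas}
(\mu|\mu+2\rho)=2(k+h^\vee)d.
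\end{equation}

\subsection{A lower bound}\label{subsec:depth}
Let $\varpi\in\mf h$ be dominant with $\theta(\varpi)=1$, and let $\g_j$, $-1\leq j\leq1$, be the eigenspaces of $\ad\varpi$. We call the eigenvalue of $-D-\varpi$ the \emph{depth}. For $a\in\g_j$, the operator $a(-i)$ adds $i-j$ to the depth. Hence the negative root vectors of $\affg$ never decrease the depth, and the positive ones never increase it.

The subalgebra $\m=\g_1$ is abelian. All depths in $V^k(\g)$ are nonnegative, and the subspace of depth $0$ is $U(\m t^{-1})\vac$. We identify it with $S(\m)$ through $\sigma$.

\begin{Lem}\label{Lem:lower}
If $S(\m)$ contains no singular vector, then no nonzero element of $S(\m)$ vanishes identically on $X_{V_k(\g)}$.
\end{Lem}

\begin{proof}
The depth $0$ part $J\cap S(\m)$ of $J$ is graded and is stable under $\mf h$, $\mf{n}_+$ and $f_\theta(1)$. If it were nonzero, its component of lowest degree would contain a singular vector. So it is zero. Give $\g_j\subset S(\g)$ the depth $1-j$. Then $\sigma$ preserves depths, and therefore $\sigma(J)\cap S(\m)=0$. The Nullstellensatz concludes the proof.
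\end{proof}

\subsection{The known nilpotent varieties}
Besides \eqref{eq:D} and \eqref{eq:B}, the varieties listed in \cite[Table 1]{AM} are $\Nil$, the minimal orbit closure $\overline{\OO_{min}}$, and those of the admissible levels. For an admissible level with denominator $u$, the variety is (\cite{Ar15})
\begin{equation}\label{eq:adm}
\Nil_u=\begin{cases}\{x\in\g\mid(\ad x)^{2u}=0\}&\text{if }\gcd(u,r^\vee)=1,\\
\{x\in\g\mid\pi_{\theta_s}(x)^{2u/r^\vee}=0\}&\text{otherwise.}\end{cases}
\end{equation}
Here $r^\vee$ is the lacing number, and $\pi_{\theta_s}$ is the irreducible representation whose highest weight is the highest short root.

For an $\mf{sl}_2$-triple $(e,h,f)$, let $\Slo_f=f+\g^e$ be the Slodowy slice. By \cite{Ar15}, $X_{V_k(\g)}\cap\Slo_f$ is the associated variety of the Drinfeld--Sokolov reduction of $V_k(\g)$ at $f$. These two results of \cite{Ar15} explain the interest of the next section, but no proof below depends on them.

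\section{Irreducibility of nilpotent Slodowy slices}

This section is independent of the later ones. Its goal is the following.

\begin{Th}\label{Th:irr}
Let $Y$ be $\Nil$, or $\overline{\OO_{min}}$, or one of the orbit closures in \eqref{eq:D} and \eqref{eq:B}, or $\Nil_u$ with $\g$ of classical type. Then $Y\cap\Slo_f$ is irreducible for every $f\in Y$.
\end{Th}

\subsection{Maps with connected fibres}
Connected varieties are understood to be nonempty. In the classical types we replace $G$ by $GL(E)$, $SO(E)$ or $Sp(E)$, where $E$ is the natural module.

\begin{Def}
A \emph{model} of a closed $G$-stable subset $Y\subset\Nil$ is a proper equivariant map $\pi\colon Z\to Y$ with $Z$ normal and all fibres connected.
\end{Def}

\begin{Lem}\label{Lem:model}
If $Y$ has a model, then $Y\cap\Slo_f$ is irreducible for every $f\in Y$.
\end{Lem}

\begin{proof}
The action map $G\times\Slo_f\to\g$ is smooth, and $\Slo_f$ has a $\C^*$-action that contracts it to $f$ and preserves $Y\cap\Slo_f$ (\cite[7.4]{Slo}). By base change, $G\times\pi^{-1}(\Slo_f)\to Z$ is smooth, so $\pi^{-1}(\Slo_f)$ is normal. It is connected, because $Y\cap\Slo_f$ and the fibres of the proper map $\pi$ are. Hence it is irreducible, and so is its image.
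\end{proof}

This argument is standard. Our models are variants of the generalized Springer maps (\cite{BM}). For instance, the blow-up of the origin is a model of $\overline{\OO_{min}}$.

A \emph{space of sign} $\eta$ is a vector space with a nondegenerate form that is symmetric if $\eta=1$ and alternating if $\eta=-1$. We need two elementary facts about such a space $I$.
\begin{itemize}
\item[(F1)] If $\dim I\geq 2a+\eta$, the isotropic subspaces of dimension $a$ form a connected variety. (For $\eta=-1$, recall that $\dim I$ is even.)
\item[(F2)] Let $\delta\in\{0,1\}$, with $\delta=0$ if $\eta=-1$, and let $\widehat I$ be the orthogonal sum $I\oplus\C^\delta$. The form has rank at most $\delta$ on a subspace $T\subset I$ if and only if $T$ is the projection of an isotropic subspace of $\widehat I$. Such a \emph{lift} has the same dimension as $T$, and is unique up to the sign change on $\C^\delta$.
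\end{itemize}
Indeed, for $\delta=1$ the lifts are the graphs of the linear forms $\phi$ on $T$ with $\phi(v)^2=-(v,v)$.

\subsection{The classical types}
Let $E$ be a space of sign $\eps$ and dimension $n$, and let $\g(E)$ be the Lie algebra of its isometry group. For $q\geq1$ and $\delta\in\{0,1\}$, set
\[
Y(E,q,\delta)=\{x\in\g(E)\mid \rk x^q\leq\delta\},\qquad \eps'=(-1)^q\eps .
\]
Nonzero eigenvalues come in pairs, so every $x\in Y(E,q,\delta)$ satisfies $x^{q+1}=0$.

\begin{Pro}\label{Pro:model}
Assume that $\delta=0$ if $\eps'=-1$, and that $n-\delta$ is odd if $\eps=\eps'=1$. Then $Y=Y(E,q,\delta)$ has a model. So does $\{x\in\mf{sl}_n\mid x^q=0\}$.
\end{Pro}

\begin{proof}
We may assume $E\neq0$, and we use induction on $q$.

\smallskip\noindent$\ast$ $q=1$. Then $Y$ is $\{0\}$ or the minimal orbit closure of $\mf{sp}(E)$.

\smallskip\noindent$\ast$ $q=2$. The space $\widehat E$ is symplectic, or orthogonal of odd dimension. Consider the pairs $(W,x)$, where $W\subset\widehat E$ is maximal isotropic and the image of $x\in\g(E)$ lies in the projection of $W$. They form a vector bundle over a smooth projective variety. Let $Z$ be its quotient by the sign change on $\C^\delta$ (compare the shared orbits of \cite{BK}); it is normal. Since $\rk x^2$ is the rank of the form on $\im x$, (F2) shows that $Z$ maps onto $Y$. The fibre over $x$ is the image of the variety of those $W$ that contain a fixed lift of $\im x$. It is connected by (F1).

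\smallskip\noindent$\ast$ $q\geq3$. Put $\nu=n-\delta$, and choose an integer $d$ with
\begin{equation}\label{eq:d}
-(q-2-\eps')\leq qd-\nu\leq q-2-\eps .
\end{equation}
This is possible. The interval contains at least $2q-3\geq q$ integers unless $\eps=\eps'=1$. In that case $q$ is even, $\nu$ is odd, and the interval contains $-1,1,\ldots,q-3$. Note that $d\geq0$.

If $W\subset E$ is isotropic and $x\in\g(E)$ kills $W$, then $xE\subset W^\perp$. So $x$ induces an element $\bar x\in\g(W^\perp/W)$, and $\rk x^q\leq\rk\bar x^{q-2}$. For $f\in Y$, consider the projective variety
\[
F_f=\{W\subset\ker f\mid W\text{ isotropic},\ \dim W=d,\ \rk\bar f^{\,q-2}\leq\delta\}.
\]
We claim that $F_f$ is connected.

Let $I=\im f^{q-2}$, and let $A=I\cap\ker f$ and $B=\im f\cap\ker f$. Then $A\subset B$, and $B$ is the radical of the form on $\ker f$. The formula $\beta(f^{q-2}v,f^{q-2}w)=(f^{q-2}v,w)$ makes $I$ a space of sign $\eps'$. Write $T^\circ$ for the $\beta$-orthogonal of $T\subset I$. For any $W\subset\ker f$ we have $f^{q-2}(W^\perp)=(W\cap A)^\circ$. So the rank condition in $F_f$ says that
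\begin{equation}\label{eq:rank}
\beta\text{ has rank at most $\delta$ on }(W\cap A)^\circ .
\end{equation}
It holds whenever $W\supset A$, because the rank of $\beta$ on $A^\circ=\im f^{q-1}$ is $\rk f^q$.

Let $H\subset GL(\ker f)$ be the unipotent radical of the stabilizer of the flag $A\subset B$. It preserves the form on $\ker f$ and does not change $W\cap A$, so it acts on $F_f$. By Borel's fixed point theorem, each connected component of $F_f$ contains an $H$-stable subspace. Such a subspace is comparable, for inclusion, with both $A$ and $B$. It is therefore enough to prove that the set $F'$ of all $W\in F_f$ comparable with $A$ and $B$ is connected.

Let $n_i$ be the number of Jordan blocks of $f$ of size at least $i$. Thus $\dim A=n_{q-1}$, $\dim B=n_2$, $n_{q+1}\leq\delta$ and $n=n_1+\cdots+n_{q+1}$. There are three cases.
\begin{enumerate}
\item If $n_{q-1}\leq d\leq n_2$, then $F'$ is the Grassmannian of the $W$ between $A$ and $B$.
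\item If $d=n_2+a$ with $a\geq1$, then $F'$ is the variety of isotropic $a$-dimensional subspaces of $M=\ker f/B$. This space has sign $\eta=\eps$, and
\[
\dim M=n_1-n_2\geq\nu-qn_2=qa-(qd-\nu).
\]
\item If $d=n_{q-1}-a$ with $a\geq1$, fix a lift $L\subset\widehat I$ of $A^\circ$. By \eqref{eq:rank} and (F2), a $d$-dimensional $W\subset A$ lies in $F'$ exactly when $W^\circ$ has a lift containing $L$. So $F'$ is the image of the variety of isotropic $a$-dimensional subspaces of $M=L^\perp/L$. This space has sign $\eta=\eps'$, and
\[
\dim M=n_{q-1}-n_q-n_{q+1}+\delta\geq qn_{q-1}-\nu=qa+(qd-\nu).
\]
\end{enumerate}
In the last two cases, \eqref{eq:d} gives $\dim M\geq q(a-1)+2+\eta\geq2a+\eta$. The claim now follows from (F1).

In particular, the isotropic Grassmannian $F_0$ is connected, so $F_0=G/P$ with $P$ the stabilizer of some $W$. The hypotheses hold for $(W^\perp/W,q-2,\delta)$, so there is a model $\pi'\colon Z'\to Y(W^\perp/W,q-2,\delta)$. Set
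\[
Z=G\times_P\{(x,z)\in\g(E)\times Z'\mid xW=0,\ \bar x=\pi'(z)\}.
\]
This variety is normal, since $x\mapsto\bar x$ is a linear surjection. The map $(g,x,z)\mapsto gxg^{-1}$ is proper and takes values in $Y$. Its fibre over $f$ maps onto $F_f$, and the fibres of this last map are fibres of $\pi'$. Hence $Z$ is a model of $Y$.

For $\mf{sl}_n$, make the same construction with $q-1$ and $\C^n/W$ in place of $q-2$ and $W^\perp/W$, and with $d=\lfloor n/q\rfloor$. Then $F_f=\{W\mid\im f^{q-1}\subset W\subset\ker f\}$. This is a nonempty Grassmannian, because $n_q\leq d\leq n_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:irr}]
By Lemma \ref{Lem:model} it suffices to find a model in each case. The cone $\Nil$ is normal (\cite{Kos}), and $\overline{\OO_{min}}$ was treated above.

For \eqref{eq:D}, take the vector bundle of pairs $(W,x)$ with $W$ isotropic of dimension $r-2$ and $\im x\subset W$. The fibres over $Y$ are connected by (F1).

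For \eqref{eq:B}, identify $\g$ with $\Lambda^2E$, and take the vector bundle of pairs $(L,x)$ with $L$ an isotropic line and $x\in L\wedge L^\perp$. The fibre over $x\neq0$ is the projective space of the radical of $\im x$. The fibre over $0$ is a connected quadric.

It remains to treat $\Nil_u$. A nilpotent element of Jordan type $\lambda$ has a neutral element whose two largest eigenvalues on $E$ are $\lambda_1-1$ and $\max(\lambda_1-3,\lambda_2-1)$. So the $2q$-th power of the action of $x$ vanishes on $\mf{sl}(E)$ or $S^2E$ exactly when $x^q=0$, and on $\Lambda^2E$ exactly when $\rk x^q\leq1$. By \eqref{eq:adm}, $\Nil_u$ is therefore given by $x^u=0$ in type $A$, in type $C$ with $u$ odd, and in type $B$ with $u$ even. It is given by $\rk x^{u/2}\leq1$ in type $C$ with $u$ even, and by $\rk x^u\leq 1$ in the other cases. When $\eps'=-1$, the form $(x^qv,w)$ is alternating, so $\rk x^q\leq1$ means $x^q=0$. Hence Proposition \ref{Pro:model} always applies.
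\end{proof}

\begin{Rem}\label{Rem:exc}
The conclusion also holds for $\Nil_u$ in the exceptional types. As observed in \cite[Section 5]{AM}, the orbits of \cite[Tables 4--10]{Ar15} are not among those whose closures have several branches at some point, which are known from the Green functions (\cite{BS,Sho}). We have no simpler proof of this finite verification, and we do not use it.
\end{Rem}

\section{Two computations in orthogonal Lie algebras}\label{sec:so}

\subsection{Notation}
From now on $\g=\mf{so}(E)$ with $\dim E=n\geq7$. Put $i'=n+1-i$, and choose a basis of $E$ with $(v_i,v_j)=\delta_{j,i'}$. Take $\mf h$ diagonal and $\mf{n}_+$ strictly upper triangular, and let $\eps_i$ be the weight of $v_i$. Identify $\g$ with $\Lambda^2E$ by $(a\wedge b)v=(b,v)a-(a,v)b$, and set $x_{ij}=v_i\wedge v_j$. Then $(x|y)=\frac12\tr xy$, and $a\wedge b$ is the linear function $x\mapsto(xa,b)$ on $\g$.

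The highest root vector is $x_{12}$. We take $f_\theta=x_{2'1'}$, so that $(f_\theta|x_{12})=1$ and $[x_{12},f_\theta]=\theta^\vee$. For $3\leq i,j\leq n-2$ we have
\begin{equation}\label{eq:br}
\begin{gathered}
{}[f_\theta,x_{1i}]=x_{2'i},\qquad[f_\theta,x_{2i}]=-x_{1'i},\qquad[f_\theta,x_{ij}]=[f_\theta,x_{12'}]=0,\\
[x_{2'i},x_{1j}]=\delta_{j,i'}x_{12'},\qquad[x_{2'i},x_{2j}]=-x_{ij}+\delta_{j,i'}x_{22'}.
\end{gathered}
\end{equation}
The commutation relations give the following rule. The vector $f_\theta(1)a_1(-1)\cdots a_d(-1)\vac$ is a sum of terms of two kinds. For each $i$, replace $a_i(-1)$ by $k(f_\theta|a_i)$. For each $i<j$, delete $a_i(-1)$ and replace $a_j$ by $[[f_\theta,a_i],a_j]$.

\subsection{Pfaffians}

\begin{Lem}\label{Lem:pf}
Let $k=2-2m$, where $m\geq2$ is an integer with $4m\leq n+1$. Then $\rk x\leq2m-2$ for all $x\in X_{V_k(\g)}$.
\end{Lem}

\begin{proof}
The vectors $v_1,\ldots,v_{2m}$ are pairwise orthogonal, so the factors in each monomial of
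\[
P=\Pf\big(x_{ij}(-1)\big)_{1\leq i,j\leq2m}\vac
\]
commute. Up to a scalar, $P$ is the image of $v_1\wedge\cdots\wedge v_{2m}$ under the $O(E)$-equivariant map $\Lambda^{2m}E\to\g^{\otimes m}\to V^k(\g)$. Hence $\mf{n}_+P=0$.

Let $P'$ be the Pfaffian on the indices $3,\ldots,2m$. Omitting the modes, we have
\[
P=x_{12}P'-\sum_{3\leq i<j\leq2m}(x_{1i}x_{2j}-x_{1j}x_{2i})\frac{\partial P'}{\partial x_{ij}}.
\]
By \eqref{eq:br},
\[
f_\theta(1)P=kP'+2\sum_{3\leq i<j\leq2m}x_{ij}\frac{\partial P'}{\partial x_{ij}}=(k+2m-2)P'=0.
\]
So $P$ is singular. As $\Lambda^{2m}E$ is irreducible under $O(E)$, its whole image lies in $J$. Thus, for $x\in X_{V_k(\g)}$, all Pfaffians of size $2m$ of the alternating form $(xa,b)$ vanish.
\end{proof}

\subsection{The quadric}\label{subsec:Q}
Take $\varpi=x_{11'}$ in \S\ref{subsec:depth}. Then $\m$ has the basis $z_i=x_{1i}$, $2\leq i\leq n-1$, and is the natural module of $\mf{so}_{n-2}\subset\g_0$. Put
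\[
Q=\tfrac12\sum_{i=2}^{n-1}z_iz_{i'},\qquad c=k+\frac n2-1 .
\]
As a function on $\g$, $Q(x)=\frac12(xv_1,xv_1)$. By the decomposition of polynomials into spherical harmonics, the $\mf{n}_+$-invariant weight vectors of $S(\m)$ are the scalar multiples of the $z_2^lQ^j$.

\begin{Lem}\label{Lem:Q}
For all $l,j\in\Z_{\geq0}$, we have in $V^k(\g)$
\[
f_\theta(1)\,z_2^lQ^j=l(k+1-l-2j)\,z_2^{l-1}Q^j+j(c-j)\,z_2^lz_{2'}Q^{j-1}.
\]
\end{Lem}

\begin{proof}
Write $\partial_i=\partial/\partial z_i$, $\mathcal E=\sum z_i\partial_i$ and $\Delta=\frac12\sum\partial_i\partial_{i'}$. By \eqref{eq:br}, $f_\theta(1)$ acts on $S(\m)$ as
\[
k\partial_2+\tfrac12\sum_{a,b}[[f_\theta,z_a],z_b]\,\partial_a\partial_b=(k-\mathcal E)\partial_2+z_{2'}\Delta .
\]
Now use $\partial_2Q=z_{2'}$ and $\Delta(z_2^lQ^j)=j(j+l+\frac n2-2)\,z_2^lQ^{j-1}$.
\end{proof}

\section{The level $2-r$ in type $D$}

\begin{Th}[{\cite[Theorem 6.1]{AM}}]\label{Th:D}
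For every even $r\geq4$, the associated variety $X$ of $V_{2-r}(\mf{so}_{2r})$ is $\overline{\OO_{(2^{r-2},1^4)}}$.
\end{Th}

\begin{proof}
Here $c=1$, so $Q$ is singular by Lemma \ref{Lem:Q}. Let $x\in X$. By $G$-invariance, $(x^2v,v)=0$ for all isotropic $v$, so $x^2$ is a scalar. Lemma \ref{Lem:pf} with $2m=r$ gives $\rk x\leq r-2$, so this scalar is $0$. Hence $X\subset\overline{\OO_{(2^{r-2},1^4)}}$.

For the converse, take $\varpi=\frac12\sum_{i\leq r-2}x_{ii'}$ in \S\ref{subsec:depth}. Then $\m$ is spanned by the $x_{ij}$ with $i<j\leq r-2$. A singular vector of degree $d$ in $S(\m)$ would have weight $\sum_{i\leq r-2}\mu_i\eps_i$, with $\mu_1\geq\cdots\geq\mu_{r-2}\geq0$ and $\sum\mu_i=2d>0$. Since $k+h^\vee=r$ and $\rho=\sum(r-i)\eps_i$, equation \eqref{eq:cas} would read
\[
\sum_{i=1}^{r-2}\mu_i(\mu_i+1)+\sum_{i=1}^{r-2}(r-1-2i)\mu_i=0 .
\]
The first sum is positive. The second is nonnegative, as one sees by pairing $i$ with $r-1-i$. So there is no such vector. By Lemma \ref{Lem:lower}, $\Pf(x_{ij})_{i,j\leq r-2}$ does not vanish identically on $X$. Thus $X$ contains an element of rank $r-2$, that is, an element of $\OO_{(2^{r-2},1^4)}$.
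\end{proof}

\section{The level $-2$ in type $B$}

\begin{Th}[{\cite[Theorem 7.1]{AM}}]\label{Th:B}
For every $r\geq3$, the associated variety $X$ of $V=V_{-2}(\mf{so}_{2r+1})$ is the closure of the short nilpotent orbit $\OO_{(3,1^{2r-2})}$.
\end{Th}

We use $\varpi$, $\m$ and $Q$ from \S\ref{subsec:Q}. Now $2c=2r-5$ is a positive \emph{odd} integer.

We first give a meaning to $Q^c$, following \cite[Section 4]{Mat}. View $Q$ as an element of $U=U(\affg)$, by substituting $z_i(-1)$ for $z_i$. The left and right multiplications $L_i,R_i$ by the $z_i(-1)$ all commute, and each $L_i-R_i$ is locally nilpotent on $U$. The operator $\ad Q=Q(L)-Q(R)$ lies in the ideal of $\C[L,R]$ generated by the $L_i-R_i$, so it is locally nilpotent too. Hence the powers of $Q$ form an Ore set. On the localization $U_Q$, define
\[
\Theta_s(a)=\sum_{i\geq0}\binom{-s}{i}(\ad Q)^i(a)\,Q^{-i}\qquad(s\in\C).
\]
For fixed $a$ this is a polynomial in $s$, equal to $Q^{-s}aQ^s$ when $s\in\Z$. The identities $\Theta_s(ab)=\Theta_s(a)\Theta_s(b)$ and $\Theta_s\Theta_{-s}(a)=a$ hold for integers $s$, hence for all $s$. So each $\Theta_s$ is an automorphism of $U_Q$.

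\begin{Pro}\label{Pro:square}
For $x\in X$, the symmetric form $(xv,xw)$ is degenerate on every isotropic plane of $E$.
\end{Pro}

\begin{proof}
There is nothing to prove if the form is zero on the plane. So, by Witt's theorem, we may assume that the plane is $\langle v_1,v_2\rangle$ and that $Q(x)\neq0$.

Let $M=U_Q\otimes_UV$. Its elements are the fractions $Q^{-j}v$ with $v\in V$. Since $\sigma(J)$ vanishes at $x$ and $\sigma(Qv)=Q\sigma(v)$, the formula
\[
\ev(Q^{-j}v)=Q(x)^{-j}\sigma(v)(x)
\]
defines a linear form on $M$, and $\ev(\vac)=1$. Any nonzero $U_Q$-submodule of $M$ meets the image of the simple module $V$ nontrivially. Thus $M$ is a simple $U_Q$-module. So is the twisted module $M^c$, which is the space $M$ with $a\in U_Q$ acting as $\Theta_c(a)$.

Let $w\in M^c$ be the vector $\vac$; it plays the role of $Q^c\vac$. For $s\in\Z_{\geq0}$ and $h\in\mf h$, we have by \S\ref{subsec:Q}
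\begin{gather*}
\Theta_s(\mf{n}_+)\vac=0,\qquad \Theta_s(h)\vac=2s\,\eps_1(h)\vac,\qquad\Theta_s(D)\vac=-2s\vac,\\
\Theta_s(f_\theta(1))\vac=s(c-s)\,Q^{-1}z_{2'}(-1)\vac .
\end{gather*}
These identities are polynomial in $s$, so they hold for $s=c$. Therefore $w$ is a highest weight vector for $\affg$, of $\mf h$-weight $2c\eps_1$ and depth $0$.

Let $y=x_{21'}$, a root vector for the negative of the simple root $\eps_1-\eps_2$. Since $2c\in\Z_{\geq0}$, the usual $\mf{sl}_2$ computation shows that $w'=y^{2c+1}w$ is killed by all positive Chevalley generators of $\affg$. Its depth is $2c+1$. Negative root vectors do not decrease the depth, and $Q^{-1}$ preserves it. So only positive depths occur in $U_Qw'=\bigcup_jQ^{-j}Uw'$, and this submodule does not contain $w$. As $M^c$ is simple, $w'=0$. In other words,
\begin{equation}\label{eq:int}
\Theta_c(y^i)\vac=0\qquad\text{for all }i>2c.
\end{equation}

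We now evaluate at $x$. Since $e^{\tau y}v_1=v_1+\tau v_2$, we have
\[
p(\tau):=\frac{(e^{\tau\ad y}Q)(x)}{Q(x)}=\frac{(xv_1+\tau xv_2,\;xv_1+\tau xv_2)}{(xv_1,xv_1)} .
\]
For $s\in\Z_{\geq0}$, the $\g$-equivariance of $\sigma$ gives
\[
\sum_{i\geq0}\frac{\tau^i}{i!}\ev\big(\Theta_s(y^i)\vac\big)=\frac{(e^{\tau\ad y}Q^s)(x)}{Q(x)^s}=p(\tau)^s .
\]
Expand the right side by the binomial series, using $p(0)=1$. The coefficient of each $\tau^i$ in the two outer terms is then a polynomial in $s$, so they agree for $s=c$ as well. By \eqref{eq:int}, the series $p(\tau)^c$ is a polynomial. Its square is $p(\tau)^{2c}$ and $2c$ is odd, so all roots of $p$ have even multiplicity. Hence $p(\tau)=(1+\gamma\tau)^2$ for some $\gamma\in\C$, which says that the form has rank $1$ on $\langle v_1,v_2\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:B}]
Let $x\in X$ be nonzero. By Lemma \ref{Lem:pf} with $m=2$, it has rank $2$. The conjugates of $x_{12}$ span $\g$, so there is an isotropic plane $\langle v,w\rangle$ with $(xv,w)\neq0$. Then $x$ maps this plane isomorphically onto $\im x$. By Proposition \ref{Pro:square}, the form of $E$ is degenerate on $\im x$. So $x=a\wedge b$ with $(a,a)=(a,b)=0$.

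It follows that $x^2=-(b,b)(a,\cdot)\,a$ and $x^3=0$. Thus $x$ has Jordan type $(3,1^{2r-2})$ if $x^2\neq0$, and $(2^2,1^{2r-3})$ otherwise. This proves that $X\subset\overline{\OO_{(3,1^{2r-2})}}$.

For the converse, suppose that $f_\theta(1)$ kills $z_2^lQ^j$. The two terms in Lemma \ref{Lem:Q} cannot cancel, because $Q$ is not a multiple of $z_2z_{2'}$. Hence $l(1+l+2j)=0$ and $j(c-j)=0$. As $c\notin\Z$, we get $l=j=0$. So $S(\m)$ contains no singular vector. By Lemma \ref{Lem:lower}, there is an $x\in X$ with $Q(x)\neq0$. Then $x^2\neq0$, and therefore $x\in\OO_{(3,1^{2r-2})}$.
\end{proof}

\end{document}
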